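# Golden-rule decay of the quantum Loschmidt echo beyond the Ehrenfest time: proofs of validity and breakdown in the sawtooth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Qin, Wang, and Wang indicate that the Fermi-golden-rule decay of the Loschmidt echo survives where its semiclassical derivation is not justified. We prove such a survival in the sawtooth model with integer kick strength and small perturbation strength $\sigma=\epsilon/\hbar$. In the phase plane, the mean echo amplitude decays exponentially at all times and for every $\hbar$. On the torus, for almost all dimensions $N$, the echo averaged over wave packets follows this decay up to a time of order $\ln N/[\sigma^2\ln(1/\sigma)]$, which exceeds the Ehrenfest time by an unbounded factor as $\sigma\to0$. For $N=2^n$, the decay is established up to any fixed multiple of the Ehrenfest time in a weak-coupling limit. We also exhibit infinitely many dimensions for which it fails.

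## I. Introduction

Semiclassical formulas often agree with quantum calculations well outside the range in which they can be justified. For chaotic systems, rigorous control usually ends near the Ehrenfest time $t_E\sim\lambda_L^{-1}\ln(1/\hbar)$, where $\lambda_L$ is the Lyapunov exponent. One would like to know whether a semiclassical decay law can be proved at much later times, or at values of $\hbar$ that are not small.

We address this question for the Loschmidt echo (LE) [1,2] of two quantum maps,

$$M(t)=|m(t)|^2,\qquad m(t)=\langle\psi|U_1^{-t}U_0^t|\psi\rangle . \tag{1}$$

In the Fermi-golden-rule (FGR) regime, random-matrix, semiclassical, and linear-response arguments predict an exponential decay with a rate proportional to $\sigma^2$ [3–6]. Loop corrections are studied in Ref. [7], and Ref. [8] is a recent review. Qin, Wang, and Wang [9] found numerically that the FGR decay persists in deep quantum regions, up to a time $t_d$ that grows with the Hilbert-space dimension $N$. They gave no bound on $t_d$ or on the error.

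Less is known rigorously. Wave-packet estimates are confined to the Ehrenfest scale [10]. On negatively curved surfaces there are results on the LE beyond $t_E$, but for strong perturbations, $\epsilon\gg\hbar$ [11]. The FGR decay has been proved for deformed Wigner random matrices, up to a fixed multiple of the decay time [12], and for a level with rank-one coupling to a discrete bath [13]. We know of no proof beyond the Ehrenfest scale for a deterministic chaotic quantum map.

In this paper, we give one for the sawtooth model. For small $\sigma$ and almost all $N$, the LE averaged over wave packets obeys

$$\overline M(t)\simeq B^2e^{-\Gamma t},\qquad \Gamma=\frac{\pi^4}{45}\sigma^2+O(\sigma^3),\qquad C\ln N\le t\le\frac{c\ln N}{\sigma^2\ln(1/\sigma)}, \tag{2}$$

with a time-independent $B$ and a controlled relative error.

Section II sets up the model. In Sec. III we obtain the decay rate for arbitrary $\hbar$. Section IV contains the main result and its proof, and Sec. V shows that some dimensions must be excluded. We conclude in Sec. VI.

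## II. Exact Fourier approach to the LE

### A. The sawtooth model

Let $K\ge1$ be an integer and $\hbar=2\pi/N$. The coordinate $x$ and the momentum $p$ take the values $\hbar(j-N/2)$, $j=0,\dots,N-1$. For even $N$ this is the quantization of Ref. [9], with $x=r-\pi$. For odd $N$ the boundary condition is antiperiodic. We take

$$U_0=e^{-ip^2/2\hbar}e^{iKx^2/2\hbar},\qquad U_1=U_0e^{-i\sigma V(x)} .$$

For $g=\sum_n g_ne^{inx}$, write $|g|_\alpha=\sum_n|g_n|(1+|n|)^\alpha$. This norm is submultiplicative. The perturbation may be any nonzero real function $V=\sum_{n\ne0}v_ne^{inx}$ with $|V|_{2\alpha}<\infty$ for some $0<\alpha\le1$. The FGR prediction is

$$M(t)\simeq e^{-\Gamma_2\sigma^2t},\qquad \Gamma_2=\sum_n|v_n|^2 .$$

Up to an overall phase, the change $K\to K+\epsilon$ studied in Ref. [9] corresponds to $V=\pi^2/6-x^2/2$ on $[-\pi,\pi]$. Then $v_n=-(-1)^n/n^2$ and $\Gamma_2=\pi^4/45$, and one may take $\alpha=1/4$.

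Unless stated otherwise, $C$, $c$, and $\sigma_0$ are positive constants depending only on $K$, $V$, and $\alpha$. The first two may change from line to line. We always assume $0<\sigma\le\sigma_0$, with $\sigma_0$ small.

### B. Fourier series of the echo operator

On the lattice above, both quadratic phases in $U_0$ are $2\pi$-periodic. They therefore conjugate $e^{ix}$ and $e^{ip}$ exactly as on the real line [14]. There, the Heisenberg coordinates satisfy

$$x_1=(K+1)x+p,\qquad x_{j+1}=\kappa x_j-x_{j-1},\qquad \kappa=K+2 .$$

For $\nu=(a,b)\in\mathbb Z^2$, let $T(\nu)=e^{i\hbar ab/2}e^{iax_0}e^{ibx_1}$. With $\nu\wedge\nu'=ab'-ba'$,

$$T(\nu)T(\nu')=e^{-i\hbar\,\nu\wedge\nu'/2}\,T(\nu+\nu'),\qquad U_0^{-1}T(\nu)U_0=T(A\nu), \tag{3}$$

where $A(a,b)=(-b,a+\kappa b)$. Up to phases, $T(a,b)$ shifts the coordinate by $b$ sites.

Let $\lambda=e^{\lambda_L}>1$ solve $\lambda+\lambda^{-1}=\kappa$, and define the integers $u_j=(\lambda^j-\lambda^{-j})/(\lambda-\lambda^{-1})$. Then $e^{inx_j}=T(n\xi_j)$, where

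$$\xi_j=A^j(1,0)=(-u_{j-1},u_j),\qquad \xi_i\wedge\xi_j=u_{j-i}.$$

The echo operator is

$$W_t=U_1^{-t}U_0^t=e^{i\sigma V(x_0)}e^{i\sigma V(x_1)}\cdots e^{i\sigma V(x_{t-1})}. \tag{4}$$

For any real $\hbar$, Eq. (3) defines a product of absolutely convergent series $F=\sum_\nu\hat F(\nu)T(\nu)$. This algebra, the noncommutative torus [15], describes periodic operators in the phase plane. We put $\tau(F)=\hat F(0)$.

The number $\tau(W_t)$ is the LE amplitude in the plane, averaged over the center of the initial packet. At $\hbar=0$ it is the classical average of $\exp[i\sigma\sum_jV(x_j)]$, which is the semiclassical expression of Ref. [6].

At $\hbar=2\pi/N$, each series also defines an $N\times N$ matrix. The normalized trace $\tau_N=N^{-1}\mathrm{Tr}$ vanishes on $T(\nu)$ unless $\nu\in N\mathbb Z^2$, in which case $T(\nu)=\pm1$. Hence

$$\tau_N(F)=\tau(F)+\sum_{\nu\in N\mathbb Z^2\setminus\{0\}}\pm\hat F(\nu). \tag{5}$$

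## III. LE decay in the plane for an arbitrary Planck constant

We first consider the term $\tau(W_t)$ in Eq. (5).

**Result 1.** There is a constant $\rho<1$ such that, for every real $\hbar$ and all $t\ge0$,

$$|\tau(W_t)-\phi\Lambda^t|\le C\sigma\rho^t,\qquad \phi=1+O(\sigma),\qquad \ln\Lambda=-\tfrac12\Gamma_2\sigma^2+O(\sigma^3).$$

Here $\phi$ and $\Lambda$ do not depend on $t$. Uniformly in $\hbar$, the rate $\Gamma=-2\ln|\Lambda|$ equals $\Gamma_2\sigma^2+\Gamma_3\sigma^3+O(\sigma^4)$, where

$$\Gamma_3=-4\sum_{j,l,n\ge1}\mathrm{Re}\big(v_{nu_l/\gamma}\,v_{-nu_{j+l}/\gamma}\,v_{nu_j/\gamma}\big)\,\sin\frac{\hbar n^2u_ju_lu_{j+l}}{2\gamma^2} \tag{6}$$

and $\gamma=\gcd(u_j,u_l,u_{j+l})$. Moreover,

$$|\Lambda(\sigma,\hbar)-\Lambda(\sigma,0)|\le C|\hbar|^c. \tag{7}$$

The proof combines anisotropic Fourier weights, as used by Faure and Roy [16], with the perturbed transfer operators familiar from classical limit theorems [17]. The estimates are uniform because $\hbar$ enters only through phases.

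### A. A spectral gap independent of $\hbar$

Set $\nu_u=a+\lambda b$ and $\nu_s=a+b/\lambda$. The map $A$ multiplies these by $\lambda$ and $1/\lambda$, respectively. Define

$$\omega(\nu)=\left(\frac{1+|\nu_s|}{1+|\nu_u|}\right)^{\alpha/2},\qquad \|F\|_\omega^2=\sum_\nu|\hat F(\nu)|^2\omega(\nu)^2 .$$

Since $\lambda$ is irrational, $\nu_u\nu_s=a^2+\kappa ab+b^2$ is a nonzero integer for $\nu\ne0$. One of $|\nu_u|$, $|\nu_s|$ is thus at least 1, which gives

$$\omega(A\nu)\le\rho_0\,\omega(\nu),\qquad \rho_0=[(1+\lambda^{-1})/2]^{\alpha/2}<1 .$$

Thus $L_0F=U_0^{-1}FU_0$ fixes the constants and contracts their invariant orthogonal complement by $\rho_0$.

We also have $\omega(\nu+n\xi_0)\le(1+|n|)^\alpha\omega(\nu)$. Hence left multiplication by $g(x_0)$ has norm at most $|g|_\alpha$, for every $\hbar$.

Let $g$ be any complex function with zero mean and small $\eta=|g|_\alpha$, and put $\rho=(1+\rho_0)/2$. We claim that

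$$e^{g(x_0)}\cdots e^{g(x_{t-1})}=\Lambda^t\Phi+r_t, \tag{8}$$

$$\|r_t\|_\omega\le C\eta\rho^t,\qquad \|\Phi-1\|_\omega\le C\eta,\qquad |\Lambda-1|\le C\eta^2. \tag{9}$$

The left side of Eq. (8) is $L^t1$, where $L=e^{g(x_0)}L_0$ and $\|L-L_0\|\le e^\eta-1$. The resolvent of $L_0$ is bounded on the set $|z|\ge\rho$, $|z-1|\ge(1-\rho)/2$. By the Neumann series, the resolvent of $L$ exists there and differs from it by $O(\eta)$.

Integration around $z=1$ gives a spectral projection within $O(\eta)$ of the projection on the constants, so it has rank one. Let $\Lambda$ be the corresponding eigenvalue and $\Phi$ the projection of 1. The remainder is

$$r_t=\frac1{2\pi i}\oint_{|z|=\rho}z^t(z-L)^{-1}1\,dz .$$

It vanishes for $L=L_0$, so its norm is $O(\eta\rho^t)$. Finally, $\tau(L_0F)=\tau(F)$ and $\tau(g)=0$ imply

$$(\Lambda-1)\tau(\Phi)=\tau[(e^g-1)L_0\Phi]=O(\eta^2).$$

This proves the claim. From now on $\Lambda$, $\Phi$, and $r_t$ refer to $g=i\sigma V$, and $\phi=\tau(\Phi)$. We take $\sigma_0$ so small that $|\Lambda|\ge\rho^{1/4}$.

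### B. The decay rate

Equations (8) and (9) hold in a complex disk of $\sigma$ that is independent of $\hbar$. In this disk $t^{-1}\ln\tau(W_t)\to\ln\Lambda$ uniformly, so the Taylor coefficients converge as well.

For $i\ne j$, the vectors $\xi_i$ and $\xi_j$ are linearly independent. Hence $\tau[f(x_i)g(x_j)]=f_0g_0$. Expanding Eq. (4) then gives

$$\ln\Lambda=-\frac{\Gamma_2\sigma^2}2-i\sigma^3\Big\{\frac{\tau(V^3)}6+\sum_{j,l\ge1}\tau[V(x_0)V(x_j)V(x_{j+l})]\Big\}+O(\sigma^4).$$

The integer relations among $\xi_0,\xi_j,\xi_{j+l}$ have the coefficients $n(u_l,-u_{j+l},u_j)/\gamma$. By Eq. (3), each contributes the phase $\exp(i\hbar n^2u_ju_lu_{j+l}/2\gamma^2)$. Combining $n$ with $-n$ yields Eq. (6). The series converges absolutely because $u_{j+l}/\gamma\ge\lambda^{\max(j,l)}$ and $|V|_{2\alpha}<\infty$.

To prove Eq. (7), expand each factor of Eq. (4) in Fourier modes $n_j$. The phase of a term is $-\frac\hbar2\sum_{i<j}n_in_ju_{j-i}$, whose modulus is at most $|\hbar|\lambda^t\prod_j(1+|n_j|)$. Since $|e^{is}-1|\le2|s|^\alpha$ and $|e^{i\sigma V}|_\alpha\le2$, setting $\hbar=0$ changes $\tau(W_t)$ by at most $2|\hbar|^\alpha(2\lambda)^t$.

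On the other hand, $|\tau(W_t)|\ge\rho^t/2$ and $\Lambda=\tau(W_{t+1})/\tau(W_t)+O(\rho^{3t/4})$. The left side of Eq. (7) is therefore at most $C[\rho^{3t/4}+|\hbar|^\alpha(2\lambda/\rho)^t]$. For small $|\hbar|$, choose $t$ to be a small multiple of $\ln(1/|\hbar|)$. Otherwise Eq. (7) is trivial. This completes the proof of Result 1.

## IV. LE decay on the torus beyond the Ehrenfest time

After the time $t_E$, the vectors $\xi_j$ are longer than $N$, so size alone no longer excludes the extra terms in Eq. (5). We show instead that $W_t$ is well approximated using few Fourier vectors, and that for most $N$ no nonzero one lies in $N\mathbb Z^2$. The reduction of cat-map traces to congruences follows Kurlberg and Rudnick [18].

### A. Main results

Put $Q=\sigma^{-1/\alpha}$. The *degree* $d(n)\ge1$ of an integer $n\neq0$ is defined by $Q^{d(n)-1}\le|n|<Q^{d(n)}$. For an integer $k\ge8$, let $t_k=\lfloor k/\sigma^2\rfloor$ and

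$$\mathcal S=\Big\{\sum_in_i\xi_{j_i}:\ 0\le j_i<t_k,\ \ \sum_id(n_i)\le8k\Big\}.$$

We call $N$ *nonresonant* for $(\sigma,k)$ if $Q^{8k}\le N^{2/3}$ and every $(a,b)\in\mathcal S$ with $\mathrm{dist}(b,N\mathbb Z)<N^{2/3}$ satisfies $|b|<N^{2/3}$.

Let $\psi$ be any normalized state supported on $w\le N^{2/3}$ adjacent sites. The initial states are its phase-space translates $\psi_\zeta=T(\zeta)\psi$, with $\zeta\in\{0,\dots,N-1\}^2$. Their LE amplitudes are $m_\zeta(t)$, and a bar denotes the average over $\zeta$.

**Result 2.** Let $N$ be nonresonant for $(\sigma,k)$. There are time-independent numbers $\beta_\zeta$ such that, for $0\le t\le t_k$,

$$\Big(\overline{|m_\zeta(t)-\beta_\zeta\Lambda^t|^2}\Big)^{1/2}\le C\sigma w^{\alpha/2}\rho^t+Ce^{C\sigma^2t-k}, \tag{10}$$

$$|\overline m(t)-\phi\Lambda^t|\le C\sigma\rho^t+Ce^{C\sigma^2t-k}. \tag{11}$$

The number $B=\big(\overline{|\beta_\zeta|^2}\big)^{1/2}$ satisfies

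$$1-C\sigma\le B\le(1+C\sigma)\,w^{C\sigma^2}. \tag{12}$$

Gaussian packets of width $O(\sqrt\hbar)$ are included. Truncating them to $N^{2/3}$ sites causes an error $O(e^{-cN^{1/3}})$, which is $O(e^{-k})$ because $k\le\ln N$.

**Result 3.**

(a) Suppose that

$$k=\left\lfloor\frac{\alpha\ln X}{900\ln(1/\sigma)}\right\rfloor\ge8 . \tag{13}$$

Then the fraction of resonant integers $N\in[X,2X]$ is at most

$$C\exp\left[-\frac{c\ln X}{\ln(\sigma^{-1}\ln X)}\right]. \tag{14}$$

(b) Fix $k\ge8$ and $\theta>0$. Every sufficiently large $N=2^n$ is nonresonant for all $\sigma$ with $\sigma^{-2}\le\theta\ln N$.

Before giving the proofs, we draw three consequences. Let $t_w=\lceil\alpha\ln w/(2\ln\rho^{-1})\rceil$, so that $w^{\alpha/2}\rho^{t_w}\le1$.

*Fixed perturbation strength.* Divide Eq. (10) by $B|\Lambda|^t$ and use $|\Lambda|\ge\rho^{1/4}$ and $|\Lambda|\ge e^{-C\sigma^2}$. This gives

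$$\overline M(t)=B^2e^{-\Gamma t}\big[1+O(\sigma\rho^{t/4})+O(e^{-k/2})\big],\qquad 2t_w\le t\le ck/\sigma^2. \tag{15}$$

With $k$ from Eq. (13), this is Eq. (2), for a set of $N$ of density one. The decay is thus followed down to a negative power of $N$. In terms of the saturation time $t_n=\ln N/(\Gamma_2\sigma^2)$ of Ref. [9], the exponential stage lasts at least until $ct_n/\ln(1/\sigma)$. By Eq. (7), $\Gamma$ may be replaced by its semiclassical value at $\hbar=0$, with a relative error that vanishes as $N\to\infty$.

*Weak coupling.* Let $X\to\infty$ with $\sigma^2\ln X\to0$ and $\ln(1/\sigma)=o(\ln X)$. Then $k\to\infty$, $B\to1$, and the fraction (14) tends to zero. For the remaining $N$ and each fixed $\theta$,

$$\sup_{t\le\theta/\sigma^2}\ \overline{\big|m_\zeta(t)-e^{-\Gamma_2\sigma^2t/2}\big|^2}\longrightarrow0. \tag{16}$$

Indeed, Eq. (11) gives the limit of $\overline m$. For $t\ge t_w$, Eq. (10) shows that $\overline M$ tends to the square of this limit. For $t<t_w$, the same follows from $\sigma^2t\to0$ and $|\overline m|^2\le\overline M\le1$. Equation (16) covers decay times such as any power $(\ln N)^s$ with $s>1$, or $N^{1/\ln\ln N}$.

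*Powers of two.* Let $N=2^n\to\infty$ with $\sigma^2\ln N$ fixed. By Result 3(b), $k$ may be taken arbitrarily large. Hence $\overline m(t)=e^{-\Gamma_2\sigma^2t/2}+o(1)$ up to any fixed multiple of $t_E$. For $t\ge t_w$ in this range, we also have $\overline M(t)=B^2e^{-\Gamma_2\sigma^2t}+o(1)$.

### B. Approximation of the echo operator

Let $N$ be nonresonant and $1\le t\le t_k$. For $\nu=(a,b)\in\mathcal S$,

$$|\nu_s|\le\sum_i|n_i|\le Q^{8k}\le N^{2/3},$$

where we used $Q\ge2$. Nonresonance therefore gives

$$\mathrm{dist}(b,N\mathbb Z)<N^{2/3}\quad\Longrightarrow\quad |b|<N^{2/3},\qquad |a|<2N^{2/3}\le N/2. \tag{17}$$

In particular, $\mathcal S\cap N\mathbb Z^2=\{0\}$. By Eq. (5),

$$\tau_N(F)=\tau(F)\quad\text{whenever $\hat F$ is supported in }\mathcal S. \tag{18}$$

For matrices we use the norms $\|F\|_s=[\tau_N(|F|^s)]^{1/s}$. They are unitarily invariant and satisfy $\|F\|_2\le\|F\|_4$ and $\|FF'\|_2\le\|F\|_4\|F'\|_4$.

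Let $V_z=\sum_nv_nz^{d(n)}e^{inx}$. For an integer interval $I\subset[0,t)$, expand the time-ordered product

$$\prod_{j\in I}e^{i\sigma V_z(x_j)}=\sum_{d\ge0}z^dW_I^{(d)} .$$

Its value at $z=1$ is denoted by $W_I$, and its truncation by $P_I=\sum_{d\le k}W_I^{(d)}$. With $P=P_{[0,t)}$, we shall prove

$$\|W_t-P\|_2+\Big(\sum_\nu|\hat W_t(\nu)-\hat P(\nu)|^2\Big)^{1/2}\le Ce^{C\sigma^2t-k}. \tag{19}$$

The matrix norm here cannot be computed from Eq. (18), because the remainder contains all degrees. As in derivations of kinetic equations [19], we control it by unitarity. We organize the estimate by bisection, in the manner of the sewing lemma [20], which avoids losing a power of $1/\sigma$.

*Step 1: majorants.* For $1\le R\le1/\sigma$, put $G_R=\sum_n|v_n|R^{d(n)}e^{inx}$. Since $(1+|n|)^{-\alpha}\le\sigma^{d(n)-1}$, we have $|G_R|_\alpha\le R|V|_{2\alpha}$. Using the commutative product ($\hbar=0$), define

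$$H_I=\prod_{j\in I}e^{\sigma G_R(x_j)} .$$

Its Fourier coefficients are nonnegative and even, and $\hat H_I(0)\ge1$. Powers of $H_I$ are also taken at $\hbar=0$. For small $\sigma R$, Eqs. (8) and (9) with $g=8\sigma G_R$ give

$$\tau(H_I^8)\le Ce^{C\sigma^2R^2|I|}. \tag{20}$$

The same bound holds for lower powers.

Write $F\prec H$ if $|\hat F(\nu)|\le\hat H(\nu)$ for all $\nu$. The phases in Eq. (3) have modulus one, so a quantum product is majorized by the commutative product of the majorants. In particular,

$$\sum_dR^d\,|\hat W_I^{(d)}(\nu)|\le\hat H_I(\nu),\qquad W_I-P_I\prec R^{-k}H_I .$$

Taking $R=e$ and using Eq. (20) bounds the second term of Eq. (19).

*Step 2: approximate unitarity and multiplicativity.* For small real $z$ the time-ordered product is unitary. The terms of degrees $1,\dots,k$ therefore cancel in $P_I^\dagger P_I-1$. Likewise, if $I$ is split into consecutive intervals $I'$ and $I''$, all terms of degree at most $k$ cancel in $P_{I'}P_{I''}-P_I$.

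Let $E$ be either difference. Then $E\prec R^{-k}H_I^2$. Since $E$ has degree at most $2k$, Eq. (18) applies to $(E^\dagger E)^2$, and

$$\|E\|_4^4=\tau[(E^\dagger E)^2]\le R^{-4k}\tau(H_I^8).$$

For $|I|=\ell$, choose $R=e\,(t/\ell)^{2/k}$. From $k\ge8$ and $t\le k/\sigma^2$ we get

$$\sigma R\le2e\sqrt\sigma,\qquad R^2\ell\le e^2t,\qquad R^{-k}=e^{-k}(\ell/t)^2 .$$

Thus Eq. (20) is applicable, and

$$\|P_I^\dagger P_I-1\|_4,\ \ \|P_{I'}P_{I''}-P_I\|_4\ \le\ \delta\,(\ell/t)^2,\qquad\delta=Ce^{C\sigma^2t-k}. \tag{21}$$

The same argument with $R=1$ and $P_I\prec H_I$ gives $\|P_I\|_4\le Ce^{C\sigma^2t}$.

*Step 3: bisection.* Write the matrix $P_I$ in polar form, $P_I=Y_I|P_I|$, with $Y_I$ unitary. Since $|s-1|\le|s^2-1|$ for $s\ge0$, Eq. (21) gives $\|P_I-Y_I\|_4\le\delta(\ell/t)^2$. Now

$$Y_{I'}Y_{I''}-Y_I=Y_{I'}(Y_{I''}-P_{I''})+(Y_{I'}-P_{I'})P_{I''}+(P_{I'}P_{I''}-P_I)+(P_I-Y_I).$$

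The 2-norm of this expression is at most $\delta'(\ell/t)^2$, where $\delta'$ has the form of $\delta$ with larger constants. Since $W_I=W_{I'}W_{I''}$, and all the $W$'s and $Y$'s are unitary,

$$\|W_I-Y_I\|_2\le\|W_{I'}-Y_{I'}\|_2+\|W_{I''}-Y_{I''}\|_2+\delta'(\ell/t)^2. \tag{22}$$

For $\ell=1$, the operator norm of $W_I-P_I$ is at most the sum of the moduli of its Fourier coefficients, which is at most $CR^{-k}=Ce^{-k}t^{-2}$. Hence $\|W_I-Y_I\|_2\le\delta'/t^2$ for single steps.

Bisect $[0,t)$ as evenly as possible until single steps remain. The intervals of generation $i$ are disjoint and have lengths at most $2^{1-i}t$. Their values of $(\ell/t)^2$ thus sum to at most $2^{1-i}$. Iterating Eq. (22) gives $\|W_t-Y_{[0,t)}\|_2\le4\delta'$. Together with $\|P-Y_{[0,t)}\|_2\le\delta$, this proves Eq. (19). The case $t=0$ is trivial.

### C. Average over wave packets

Let $\chi(\nu)=\langle\psi|T(\nu)|\psi\rangle$. By Eq. (3),

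$$\langle\psi_\zeta|T(\nu)|\psi_\zeta\rangle=e^{i\hbar\,\zeta\wedge\nu}\chi(\nu).$$

The $T(\nu)$ span all matrices, so $\overline{\langle\psi_\zeta|F|\psi_\zeta\rangle}=\tau_N(F)$. Consequently,

$$\overline{|\langle\psi_\zeta|F|\psi_\zeta\rangle|^2}\le\overline{\|F\psi_\zeta\|^2}=\|F\|_2^2. \tag{23}$$

Consider the box $\mathcal B=\{|a|<N/2,\ |b|<w\}$, and define

$$[F]_\zeta=\sum_{\nu\in\mathcal B}\hat F(\nu)\chi(\nu)e^{i\hbar\,\zeta\wedge\nu}.$$

The points of $\mathcal B$ are distinct modulo $N$. On $\mathcal B$ we also have $\omega^{-2}\le(1+|\nu_u-\nu_s|)^\alpha\le(\lambda w)^\alpha$. Orthogonality in $\zeta$ then gives $\overline{[F]_\zeta}=\tau(F)$ and

$$\overline{|[F]_\zeta|^2}\le\min\Big\{\sum_\nu|\hat F(\nu)|^2,\ (\lambda w)^\alpha\|F\|_\omega^2\Big\}. \tag{24}$$

The overlap $\chi(a,b)$ vanishes unless $\mathrm{dist}(b,N\mathbb Z)<w$. By Eq. (17), every $\nu\in\mathcal S$ with $\chi(\nu)\ne0$ lies in $\mathcal B$. Hence $\langle\psi_\zeta|P|\psi_\zeta\rangle=[P]_\zeta$. Equations (19), (23), and (24) now yield

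$$\Big(\overline{|m_\zeta(t)-[W_t]_\zeta|^2}\Big)^{1/2}\le Ce^{C\sigma^2t-k}.$$

Insert $W_t=\Lambda^t\Phi+r_t$ and set $\beta_\zeta=[\Phi]_\zeta$. Equation (10) follows from Eqs. (9) and (24), and Eq. (11) follows by averaging over $\zeta$.

The lower bound in Eq. (12) holds because $B\ge|\overline{\beta_\zeta}|=|\phi|$. For the upper bound, note that $\sum_\nu|\hat W_t(\nu)|^2=\tau(W_t^\dagger W_t)=1$. Applying Eq. (24) to the two terms of $\Lambda^t\Phi=W_t-r_t$ at $t=t_w$ gives $|\Lambda|^{t_w}B\le1+C\sigma$. Since $|\Lambda|\ge e^{-C\sigma^2}$, Result 2 follows.

### D. Nonresonant dimensions

Under either hypothesis of Result 3, the condition $Q^{8k}\le N^{2/3}$ holds (for large $N$ in part (b)). A resonant $N$ must therefore divide a nonzero integer

$$D=b-\mu,\qquad(a,b)\in\mathcal S,\quad|\mu|<N^{2/3}. \tag{25}$$

*Proof of (a).* We average over the modulus, a device used for the Chung–Diaconis–Graham random walk [21].

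First we count $\mathcal S$. Each element comes from a multiset of pairs $(j,n)$ of total degree at most $8k$. With $z=\sigma^2/Q$, we have $\sum_nz^{d(n)}\le\sum_{d\ge1}2\sigma^{2d}\le3\sigma^2$. The generating function of these multisets then gives

$$|\mathcal S|\le z^{-8k}\prod_{n\ne0}\big(1-z^{d(n)}\big)^{-t_k}\le(Q/\sigma^2)^{8k}e^{6k}\le\sigma^{-30k/\alpha}\le X^{1/30}.$$

For $N\in[X,2X]$ there are thus at most $CX^{7/10}$ values of $D$ in total. Since $|b|\le Q^{8k}\lambda^{t_k}$, each has at most $y-1$ distinct prime factors, where $y=C\sigma^{-2}\ln X$.

Write $N=N_1N_2$, where $N_1$ collects the prime factors not exceeding $y^{10}$. Then $N_2$ has at most $\ln(2X)/(10\ln y)$ prime factors, counted with multiplicity. For a given $D$, there are consequently at most $(2X)^{1/10}$ choices of $N_2$. The number of resonant $N$ with $N_1\le X^{1/10}$ is therefore at most $CX^{9/10}$.

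For the other $N$ we use Theorem 07 of Hall and Tenenbaum [22]. It states that, for $2\le u\le v\le x$, at most $Cx\exp(-c\ln v/\ln u)$ integers up to $x$ have a divisor larger than $v$ composed of primes not exceeding $u$. Here the constants are absolute.

Taking $x=2X$, $v=X^{1/10}$, and $u=y^{10}$ gives the bound (14), which also absorbs the fraction $CX^{-1/10}$ found above. If $y^{10}>X^{1/10}$, the bound (14) is trivial for a suitable $C$.

*Proof of (b).* We use Theorem 2 of Evertse [23]. Let $\mathcal V$ be a finite set of places of a number field, containing the infinite ones, and let $\mathcal T\subset\mathcal V$ be nonempty. For $r\ge1$ and $\varepsilon>0$ there is a $c'>0$ such that

$$\Big(\prod_{i=1}^r\prod_{v\in\mathcal V}|y_i|_v\Big)\prod_{v\in\mathcal T}|y_1+\dots+y_r|_v\ \ge\ c'\,\|y\|^{-\varepsilon}\prod_{v\in\mathcal T}\max_i|y_i|_v \tag{26}$$

for all algebraic integers $y_1,\dots,y_r$ of the field with no vanishing nonempty subsum. Here $\|y\|$ is the largest modulus of their conjugates. The absolute values obey the product formula, and their product over the infinite places is the modulus of the norm.

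We work in $\mathbb Q(\lambda)$, where $\lambda$ is a unit. Let $\mathcal T$ consist of the places above 2, and let $\mathcal V$ contain these and the infinite places. Suppose that $N=2^n$ divides an integer (25). With $\Delta=\lambda-\lambda^{-1}$,

$$\Delta D=\sum_in_i\lambda^{j_i}-\sum_in_i\lambda^{-j_i}-\Delta\mu .$$

This sum has at most $16k+1$ terms. Delete vanishing subsums until none remains. At least one term $\pm n_i\lambda^{\pm j_i}$ survives, since otherwise $0<|D|=|\mu|<N$.

The hypothesis on $\sigma$ gives $|n_i|\le Q^{8k}=N^{o(1)}$ and $j_i\le k\theta\ln N$. The factors in Eq. (26) are then bounded as follows.

- The first factor on the left is at most the product of the absolute norms, hence at most $N^{4/3+o(1)}$.
- The second factor on the left is at most $N^{-2}$, because $N$ divides $D$.
- The product on the right is at least $n_i^{-2}=N^{-o(1)}$, by the surviving term.
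- We have $\|y\|\le N^{C(k,\theta)}$, so $\|y\|^{-\varepsilon}\ge N^{-1/3}$ for a suitable fixed $\varepsilon$.

Equation (26) would give $N^{-2/3+o(1)}\ge c'N^{-1/3}$, which is false for large $N$. This proves Result 3.

## V. Breakdown of the FGR decay at short quantum periods

The exceptional dimensions cannot be dispensed with. We show this using the dimensions for which the cat map is known to have a period of order $\ln N$ [24].

**Result 4.** Let $N=u_q/2$, where $q\to\infty$ through multiples of 6, and let $\sigma(\ln N)^{3/2}\to0$. There are times $t$ of order $\sqrt{\ln N}/\sigma$ at which

$$e^{-\Gamma_2\sigma^2t}\to1,\qquad\text{but}\qquad\limsup|\overline m(t)|^2\le1-c .$$

For example, with $\sigma=(\ln N)^{-2}$ the conclusion of Eq. (16) fails along this sequence at a time of order $(\ln N)^{5/2}$.

To prove this, note that $u_{j+1}=\kappa u_j-u_{j-1}$ makes $u_q$ even when 6 divides $q$. The identity $A^q=u_qA-u_{q-1}$ shows that $A^q$ is scalar modulo $2N$. Its determinant is 1, so $A^{2q}\equiv1\pmod{2N}$. The matrix $T(\nu)$ depends only on $\nu$ modulo $2N$. Hence $V(x_{j+2q})=V(x_j)$ and $W_{2qr}=W_{2q}^r$.

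Next we estimate the moments of

$$Z=(2q)^{-1/2}\sum_{j=0}^{2q-1}V(x_j).$$

For $|j|\le q/2$, the entries of $\xi_j$ are $O(\sqrt N)$. In a product of at most four factors $V(x_j)$ from this window, a nonzero vector of $N\mathbb Z^2$ therefore requires a frequency $|n|\ge c\sqrt N$. Thus $\tau_N$ and $\tau$ differ by $O(N^{-\alpha})$ on such products.

By periodicity and invariance of the trace, any two times can be moved into this window. It follows that $\tau_N(Z)\to0$ and $\tau_N(Z^2)\to\Gamma_2$.

For the fourth moment, split the period into two blocks of length $q$, each of which can be moved into the window. The sum of $V(x_j)$ over a block is majorized by $\eta^{-1}\prod_je^{\eta G_1(x_j)}$. With $\eta=c/\sqrt q$, Eqs. (8) and (9) bound its fourth moment by $Cq^2+O(q^4N^{-\alpha})$. Hence $\|Z\|_4\le C$.

Taylor's theorem now gives, for a sufficiently small fixed $s>0$,

$$|\tau_N(e^{isZ})|^2\le1-\Gamma_2s^2+Cs^4+o(1)\le1-\tfrac12\Gamma_2s^2+o(1).$$

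Finally, $W_{2q}=e^{i\sigma\sqrt{2q}Z}+O(\sigma^2q^2)$ in operator norm. Take $r=\lfloor s/(\sigma\sqrt{2q})\rfloor$ and $t=2qr$. Then $W_t=e^{isZ}+O(\sigma q^{3/2})$, while $\sigma^2t=O(\sigma\sqrt q)\to0$. Since $q$ is of order $\ln N$ and $\overline m(t)=\tau_N(W_t)$, Result 4 follows.

## VI. Conclusions and discussions

We have proved the FGR decay of the LE in a deterministic chaotic map far beyond the Ehrenfest time, for almost all dimensions. At fixed weak perturbation, the exponential stage occupies at least a fixed fraction of the saturation time. In the weak-coupling limit, the golden rule holds for all decay times with $\ln N\ll\sigma^{-2}\le N^{o(1)}$.

The proofs also separate two possible causes of the deviations discussed in Ref. [9]. At weak perturbation, a large $\hbar$ by itself leaves the decay of the mean amplitude exponential, and changes its rate only at order $\sigma^3$. Any later departure of this amplitude from the exponential must come from the nonzero vectors of $N\mathbb Z^2$ in Eq. (5). Results 3 and 4 show that their effect depends on the arithmetic of $N$ as well as on its size.

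The constants have not been optimized, and the threshold in Result 3(b) is ineffective. The torus estimates are therefore asymptotic and give no numerical bounds at the parameters simulated in Ref. [9]. The method uses the linearity of the unperturbed map, so it does not cover noninteger $K$ or the kicked rotator. We have not treated the Lyapunov regime or the Ising chain. It remains open to remove the factor $\ln(1/\sigma)$ from Eq. (2) and to extend Eq. (16) to the perturbative border $\sigma\sim N^{-1/2}$.
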